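\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\edim}{\operatorname{e-dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Comparison theorems for extensional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when one bound on extensional dimension implies another.
For a countable CW-complex $K$ and any CW-complex $L$, every separable
metrizable space of $\edim\le K$ is of $\edim\le L$ if and only if the
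$K$-nullification of $L$ is contractible. We prove a parallel criterion for
compacta, and describe what becomes of the theorems of Dranishnikov and
Bockstein for infinite dimensional and for noncompact spaces.
\bigskip
\\
{\bf Math. Subj. Class.:} 55M10, 54F45, 55P60.
\end{abstract}

\section{Introduction}

Apart from function spaces and CW-complexes, every space below is separable and
metrizable. CW-complexes are nonempty, $I=[0,1]$, and $\Sigma$ is the unreduced
suspension. We write $\edim X\le K$ if every map from a closed subset of $X$ to the
CW-complex $K$ extends over $X$. For $K=S^n$ this means $\dim X\le n$, and for an
Eilenberg--MacLane complex $K=K(G,n)$ it means $\dim_G X\le n$.

In extension theory complexes play the role which integers play in classical
dimension theory. They are compared as follows \cite{dd1,ll}:

\smallskip
$K\le L$ if $\edim X\le K$ implies $\edim X\le L$ for all spaces $X$;

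$K\le_c L$ if the same implication holds for all compacta $X$.
\smallskip

The theorems of the subject produce bounds which are complexes. For instance,
Levin and Lewis \cite{ll} proved that $\edim(X\times I)\le K*L$ whenever the compactum
$X$ maps to a compactum of $\edim\le L$ with fibers of $\edim\le K$. To know what such a
bound says, one has to know the order. For finite dimensional compacta and
simply connected complexes it is described by two classical results.

\begin{theorem}\label{dran}
(Dranishnikov \cite{dr2})
Let $X$ be a finite dimensional compactum and let $L$ be simply connected. Then
$\edim X\le L$ if and only if $\dim_{H_i(L)}X\le i$ for all $i\ge2$.
\end{theorem}

\begin{theorem}\label{bock}
(Bockstein, see \cite{dr4})
The dimensions of a compactum $X$ with respect to the countably many groups
$\q$, $\z/p$, $\z_{(p)}$, $\z/p^\infty$ determine $\dim_GX$ for every abelian group $G$.
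\end{theorem}

Theorem \ref{dran} fails for infinite dimensional compacta \cite{dr1,dw,le}, and its
use is what confines Theorem 1.6 of \cite{ll} to finite dimensions. Bockstein's
formulas fail for noncompact spaces \cite{drs}. In these cases the order has been
studied through particular implications and examples. The aim of this paper is to
describe it for all countable complexes, with no assumption on dimension or on
fundamental groups.

The description uses a notion due to Bousfield \cite{bo} and Dror Farjoun \cite{df}.
A CW-complex $Z$ is {\em $K$-null} if all maps $\Sigma^jK\lo Z$, $j\ge0$, are
null-homotopic. Equivalently, the inclusion of the constant maps
$Z\lo{\rm Map}(K,Z)$ is a weak equivalence. Given $L$, attach a cone along every
cellular map $\Sigma^jK\lo L$, $j\ge0$, and repeat this transfinitely. One arrives at a
$K$-null complex $P_KL\supset L$, the {\em $K$-nullification} of $L$. We say that $K$
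{\em kills} $L$ if $P_KL$ is contractible. This happens exactly when every map from
$L$ to a $K$-null complex is null-homotopic. Thus $S^n$ kills the $(n-1)$-connected
complexes and no others.

\begin{theorem}\label{t1}
For every countable CW-complex $K$ there is a Polish space $X_K$ of $\edim\le K$
such that the following conditions on a CW-complex $L$ are equivalent:

(1) $K\le L$;

(2) $\edim X_K\le L$;

(3) $K$ kills $L$.
\end{theorem}

So the ordered set of extension types of countable complexes is the ordered set of
their nullity classes, which homotopy theorists have studied independently.

For compacta fewer null complexes are relevant. Call a CW-complex $Z$
{\em saturated} if it has the following property for every countable CW-pair $(Y,Y_0)$:
a map $Y_0\lo Z$ which extends over $Y_0\cup F$ for each finite subcomplex $F\subset Y$
extends over $Y$. This is an analogue of algebraic compactness for abelian groups.

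\begin{theorem}\label{t2}
(1) Let $K$ and $L$ be countable CW-complexes. Then $K\le_cL$ if and only if every
map from $L$ to a saturated $K$-null complex is null-homotopic.

(2) Let $K$ be a finite and $L$ an arbitrary CW-complex. Then $K\le_cL$ if and only if
$K$ kills $L$.
\end{theorem}

We give two applications. Fix a prime $p$, and let ${\cal F}_p$ consist of those
suspensions of finite connected complexes whose reduced integral homology is a nonzero
finite $p$-group. For $L\in{\cal F}_p$ let $c(L)$ be the least $i$ with $\tilde H_i(L)\ne0$.
Let $t(L)$ be the type of $L$, that is, the least $h\ge1$ for which the reduced $h$-th
Morava K-theory of $L$ at $p$ is nonzero. Define the {\em height} of a space $X$ by
$$h_p(X)=\inf\{t(L): L\in{\cal F}_p,\ \edim X\le L\}\in\{1,2,\dots,\infty\}.$$
A finite dimensional space has height $1$. For complexes in ${\cal F}_p$ this single
number is all that has to be added to Theorem \ref{dran} in infinite dimensions.

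\begin{theorem}\label{t3}
(1) For $K,L\in{\cal F}_p$, each of the relations $K\le L$ and $K\le_cL$ holds if and only if
$c(K)\le c(L)$ and $t(K)\le t(L)$.

(2) For any space $X$ and $L\in{\cal F}_p$, $\edim X\le L$ if and only if
$\dim_{\z/p}X\le c(L)$ and $h_p(X)\le t(L)$.

(3) For every integer $h\ge1$ there is a compactum $X$ with $h_p(X)=h$ and
$\dim_\z X\le h+1$.
\end{theorem}

The second application compares cohomological dimensions of noncompact spaces. It
also shows that no countable list of groups can restore Theorem \ref{bock}.

\begin{theorem}\label{t4}
(1) Let $G$ be a countable and $H$ an arbitrary abelian group, and let $n\ge2$. Then
$\dim_GX\le n$ implies $\dim_HX\le n$ for all spaces $X$ if and only if for every abelian
group $A$:

(a) $\Hom(G,A)=0$ implies $\Hom(H,A)=0$;

(b) $\Hom(G,A)=\Ext(G,A)=0$ implies $\Ext(H,A)=0$.

(2) For every countable family $\cal G$ of abelian groups there are $2$-dimensional
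Polish spaces $X,X'$ and a subgroup $H\subset\q$ such that $\dim_GX=\dim_GX'$ for all
$G\in\cal G$, but $\dim_HX\ne\dim_HX'$.
\end{theorem}

Let us say what is borrowed. The implication (3)$\Rightarrow$(1) of Theorem \ref{t1} is
elementary. It reflects the likeness between the usual closure properties of
$\{L:\edim X\le L\}$ and Chach\'olski's description of killed complexes \cite{ch}.
The main point of the theorem is the converse. Spaces which are universal for
$\edim\le K$ go back to Olszewski \cite{ol}, and the idea of solving extension problems
off a thin closed set is that of Dranishnikov's Eilenberg--Borsuk theorem \cite{dr3}.
What is needed here in addition is to identify all the extension properties of
such a space, and we do it by a sum theorem for negligible sets.

The ``only if'' part of Theorem \ref{t2}(1) is a general form of the method of
Dranishnikov \cite{dr1}, Dydak and Walsh \cite{dw} and Levin \cite{le}, who built their
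compacta from particular null targets with finiteness properties. The ``if'' part says
that this method finds every failure of $K\le_cL$.

Section 2 derives Theorems \ref{t3} and \ref{t4} from Theorems \ref{t1} and \ref{t2}.
Negligible sets and the space $X_K$ are the subject of Section 3. The proofs of
Theorems \ref{t1} and \ref{t2} occupy Section 4, and Section 5 contains remarks and
a problem.

\section{Applications}

CW-complexes are absolute neighborhood extensors for metrizable spaces. Hence
contractible complexes are absolute extensors, Borsuk's homotopy extension theorem
applies, and in $\edim X\le K$ one may replace $K$ by any homotopy equivalent complex or
ANR. We use this freely, together with the results below.

\begin{theorem}\label{std}
(see \cite{dd2,dy})
The property $\edim\le K$ passes to subspaces and to countable unions of closed subspaces.
It implies $\edim\le\Sigma K$. Moreover $\edim X\le K\vee K'$ if and only if $\edim X\le K$ and
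$\edim X\le K'$.
\end{theorem}

\begin{theorem}\label{bous}
(Bousfield \cite[Section 9]{bo})
Let $K,L\in{\cal F}_p$. Then:

(1) $K$ kills $L$ if and only if $c(K)\le c(L)$ and $t(K)\le t(L)$;

(2) for each $k\ge0$ the complexes $L$ and $\Sigma^kL\vee K(\z/p,c(L))$ kill each other.
\end{theorem}

\begin{theorem}\label{mor}
(1) (\cite{mi}) Every integer $h\ge1$ is the type of a complex in ${\cal F}_p$.

(2) (\cite{rw}, and \cite{jw} for $p=2$) The reduced $h$-th Morava K-theory of $K(\z,m)$
vanishes for $m>h+1$.
\end{theorem}

\begin{theorem}\label{gem}
(\cite[Section 4.B]{df}, see also \cite{crt})
For every $K$, every abelian group $H$ and every $n\ge1$ there are abelian groups $A,B$ with
$P_KK(H,n)\simeq K(A,n)\times K(B,n+1)$.
\end{theorem}

\begin{proposition}\label{fin}
A CW-complex $Z$ with finitely many components and finite homotopy groups is saturated.
\end{proposition}
\pf{Proof}
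Let $F_1\subset F_2\subset\cdots$ be finite subcomplexes exhausting $Y$. The extensions of the
given map over $Y_0\cup F_i$ form a finite nonempty set of homotopy classes rel $Y_0$. By
K\"onig's lemma there is a compatible sequence of classes. Homotopy extension provides
representatives which extend one another.
\done

\pf{Proof of Theorem \ref{t3}}
Part (1) follows from Theorems \ref{t1}, \ref{t2}(2) and \ref{bous}(1).

(2) Suppose $\edim X\le L$. Then $h_p(X)\le t(L)$ by definition, and
$\dim_{\z/p}X\le c(L)$ by Theorems \ref{bous}(2) and \ref{t1}. Conversely, assume these
two inequalities and take $K\in{\cal F}_p$ with $\edim X\le K$ and $t(K)\le t(L)$. Suspension
preserves $t$ and raises $c$ by one, so $K\le\Sigma^kL$ for large $k$ by (1). Hence
$\edim X\le\Sigma^kL\vee K(\z/p,c(L))$. This wedge kills $L$, and Theorem \ref{t1} gives
$\edim X\le L$.

(3) For $h=1$ take a point. For $h\ge2$ choose $K',L\in{\cal F}_p$ of types $h$ and $h-1$,
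and put $K=K'\vee K(\z,h+1)$. Let $Z_m$, $m\in\z$, be the complexes representing the
$(h-1)$-st Morava K-theory. They are saturated by Proposition \ref{fin}, and they are
$K$-null by the choice of $K'$ and Theorem \ref{mor}(2).

Each $\Sigma^kL$ has an essential map to some $Z_m$. By Theorem \ref{t2}(1) there is a
compactum $C_k$ of $\edim\le K$ which is not of $\edim\le\Sigma^kL$. Let $X$ be the
one-point compactification of the disjoint union of the $C_k$. Then $\edim X\le K$, so
$\dim_\z X\le h+1$ and $h_p(X)\le h$. If $h_p(X)\le h-1$, then (1) would give
$\edim X\le\Sigma^kL$ for large $k$, contrary to the choice of $C_k$.
\done

\pf{Proof of Theorem \ref{t4}}
(1) Put $K=K(G,n)$ and $L=K(H,n)$. Since $n\ge2$ we have $H_{n+1}(K)=H_{n+1}(L)=0$.
Therefore $K(A,n)$ is $K$-null exactly when $\Hom(G,A)=0$, and $K(A,n+1)$ is $K$-null exactly
when $\Hom(G,A)=\Ext(G,A)=0$. The homotopy classes of maps from $L$ to these two complexes
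form the groups $\Hom(H,A)$ and $\Ext(H,A)$. So (a) and (b) hold if $K$ kills $L$.

Conversely, assume (a) and (b). The two factors of $P_KL$ in Theorem \ref{gem} are
retracts of a $K$-null complex, hence $K$-null. Thus $L\lo P_KL$ is null-homotopic. Every map
from $L$ to a $K$-null complex extends over $P_KL$, so $K$ kills $L$. It remains to apply
Theorem \ref{t1}.

(2) Choose infinite sets of primes $\pi_\alpha$, $\alpha<\omega_1$, with finite pairwise
intersections. Let $H_\alpha\subset\q$ be generated by the numbers $1/r$, $r\in\pi_\alpha$.
Then $\Hom(H_\beta,H_\alpha)=0$ for $\beta\ne\alpha$. Set
$$K_\alpha=S^2\vee\bigvee_{\beta<\alpha}K(H_\beta,1),\qquad X_\alpha=X_{K_\alpha}.$$
We have $\dim X_\alpha\le2$. The complex $K(H_\alpha,1)$ is $K_\alpha$-null and not
contractible, so $\dim_{H_\alpha}X_\alpha=2$ by Theorem \ref{t1}. On the other hand
$\dim_{H_\alpha}X_{\alpha+1}\le1$.

For $\alpha<\alpha'$ the complex $K_{\alpha'}$ kills whatever $K_\alpha$ kills. By Theorem
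\ref{t1} again, $\dim_GX_\alpha$ is a nonincreasing function of $\alpha$ for each $G$, and so
it is eventually constant. Since $\cal G$ is countable, there is one $\alpha<\omega_1$ from
which on it is constant for all $G\in\cal G$. Take $X=X_\alpha$, $X'=X_{\alpha+1}$ and
$H=H_\alpha$.
\done

\section{Negligible sets}

In this section $K$ is a fixed countable CW-complex. A map $Y\lo Y'$ between spaces of
CW homotopy type is a {\em $K$-equivalence} if it induces a weak equivalence
${\rm Map}(Y',Z)\lo{\rm Map}(Y,Z)$ for every $K$-null $Z$. Here the function spaces are
formed with CW models. In particular a $K$-equivalence induces a bijection on homotopy
classes of maps to $Z$.

\begin{proposition}\label{eq}
(1) If two of the maps $f$, $g$, $gf$ are $K$-equivalences, so is the third.

(2) The projection $K\times T\lo T$ is a $K$-equivalence for every ANR $T$.

(3) Let $U'\subset U$ and $V'\subset V$ be open sets in an ANR. If these inclusions and
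$U'\cap V'\subset U\cap V$ are $K$-equivalences, so is $U'\cup V'\subset U\cup V$.

(4) Let $U_i'\subset U_i$ be $K$-equivalences between the terms of two increasing
sequences of open sets in an ANR. Then $\bigcup U'_i\subset\bigcup U_i$ is a $K$-equivalence.
\end{proposition}
\pf{Proof}
(1) is clear and (2) follows from the exponential law. The unions in (3) and (4) are
a homotopy pushout and a sequential homotopy colimit, and ${\rm Map}(-,Z)$ takes homotopy
colimits to homotopy limits.
\done

\begin{definition}
A closed subset $S$ of an ANR $W$ is negligible in $W$ if $U\sm S\subset U$ is a
$K$-equivalence for every open $U\subset W$.
\end{definition}

Let $E$ be the separable Hilbert space.

\begin{proposition}\label{model}
There is a closed set $S\subset E$ such that $E\sm S\simeq K$ and $S\times T$ is negligible
in $E\times T$ for every ANR $T$.
\end{proposition}
\pf{Proof}
We may assume that $K$ is a countable locally finite polyhedron. Let
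$C=\{v\}\cup K\times(0,1]$ be the metric cone, in which the sets
$C_r=\{v\}\cup K\times(0,r)$ form a base at $v$. It is a Polish absolute retract, so
$C\times E$ is homeomorphic to $E$ by Toru\'nczyk's theorem \cite{to}. Let $S$ correspond to
$\{v\}\times E$. Then $E\sm S\simeq K$, and it suffices to show that $\{v\}\times T$ is
negligible in $C\times T$ for every ANR $T$.

Call an open subset of $C\times T$ basic if it misses $\{v\}\times T$ or equals
$C_r\times T'$ with $T'$ open in $T$. The basic sets form a base closed under finite
intersections. The required property holds for them by Proposition \ref{eq}(2). It holds
for unions of $m$ basic sets by Proposition \ref{eq}(3) and induction on $m$, and then for
all open sets by Proposition \ref{eq}(4).
\done

The next proposition is the sum theorem mentioned in the introduction.

\begin{proposition}\label{sum}
Let $W$ be a Polish ANR. For $i=1,2,\dots$ let $W_i\subset W$ be open and let $S_i$ be
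negligible in $W_i$. Then every closed subset $F$ of $W$ contained in $\bigcup S_i$ is
negligible in $W$.
\end{proposition}
\pf{Proof}
Fix an open $U\subset W$. Consider the open sets $O$ with $U\sm F\subset O\subset U$ for which
$U\sm F\subset O$ is a $K$-equivalence. The union of a chain of such sets is the union of an
increasing sequence taken from the chain. By Proposition \ref{eq}(4) and Zorn's lemma
there is a maximal such $O$.

Suppose that $R=U\sm O$ is nonempty. It is a Polish space covered by the $F_\sigma$-sets
$S_i$. By Baire's theorem there are an index $i$ and an open set $V\subset U\cap W_i$ with
$\emptyset\ne V\cap R\subset S_i$. Then
$$V\sm S_i=(V\cap O)\sm S_i\ \subset\ V\cap O\ \subset\ V.$$
The first inclusion and the composite are $K$-equivalences because $S_i$ is negligible.
Hence so is $V\cap O\subset V$. By Proposition \ref{eq}(3) the inclusion
$O\subset O\cup V$ is a $K$-equivalence, which contradicts maximality. Thus $O=U$.
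\done

Let $Q$ be the Hilbert cube and put $W=Q\times E\times E\times\cdots$. This is a Polish
absolute retract. Its points are written $x=(x_0,x_1,x_2,\dots)$ with $x_0\in Q$. For
$P\subset Q$ put $W_P=\{x\in W:x_0\in P\}$.

\begin{theorem}\label{space}
There is a $G_\delta$-set $X_K\subset W$ such that:

(1) $\edim X_K\le K$;

(2) if $P\subset Q$ is a compact ANR and $O\subset U$ are open subsets of $W_P$ with
$U\cap X_K\subset O$, then $O\subset U$ is a $K$-equivalence.
\end{theorem}
\pf{Proof}
Take $S\subset E$ from Proposition \ref{model}, a countable dense set $D\subset E$, and a
homeomorphism $b$ of $E$ onto its open unit ball. Choose a countable family $\cal V$ of maps
$W\lo I$, each depending on finitely many coordinates, with the following property: for
every $x\in W$ and every neighborhood $O$ of $x$, some $v\in\cal V$ equals $1$ near $x$ and $0$
outside $O$.

Let $\cal R$ be the unital $\q$-algebra of functions generated by $\cal V$. Let $\cal H$
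consist of the finite sums of maps $W\lo E$ of the forms $x\mapsto u(x)e$ and
$x\mapsto u(x)b(x_i)$, where $u\in\cal R$, $e\in D$ and $i\ge1$. Both families are countable.
For each $h\in\cal H$, $u\in\cal R$ and $i\ge1$ such that $h$ and $u$ do not depend on $x_i$, put
$$S(h,u,i)=\{x\in W:\ u(x)>0,\ \ h(x)+u(x)b(x_i)\in S\}.$$
These are countably many $F_\sigma$-sets. Define $X_K$ as the complement of their union.

\smallskip
We prove (2) first. Given $(h,u,i)$, replace the coordinate $x_i$ by $h(x)+u(x)b(x_i)$ and
keep the other coordinates. This is a homeomorphism of $W_P\cap\{u>0\}$ onto the open set
$$\{x\in W_P:\ u(x)>0,\ \ \|x_i-h(x)\|<u(x)\}.$$
Under it $S(h,u,i)$ corresponds to the condition $x_i\in S$. By Proposition \ref{model},
$S(h,u,i)\cap U$ is negligible in $U\cap\{u>0\}$. These sets cover the closed subset $U\sm O$
of $U$, so Proposition \ref{sum} gives (2).

\smallskip
For (1), let $F$ be closed in $X_K$ and let $f:F\lo E\sm S$ be a map. Each point of $X_K$ has
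a neighborhood $O$ in $W$ for which there are $e\in D$ and a rational $r>0$ with
$$\|f(y)-e\|+r<\dist(f(y),S)\quad\mbox{for all }y\in O\cap F.\eqno(*)$$
For points of $F$ this follows from continuity, and for the other points we take $O$
disjoint from $F$. By the Lindel\"of property there are triples $(O_m,e_m,r_m)$ satisfying
$(*)$ and functions $v_m\in\cal V$ vanishing outside $O_m$, $m=1,2,\dots$, such that the
interiors of the sets $\{v_m=1\}$ cover $X_K$. The functions
$$\psi_m=v_m\prod_{j<m}(1-v_j)\in{\cal R}$$
form a locally finite partition of unity on $X_K$. Choose $1\le i_1<i_2<\cdots$ so that
$\psi_1,\dots,\psi_m$ do not depend on $x_{i_m}$, and define $g:X_K\lo E$ by
$$g(x)=\sum_m\psi_m(x)\bigl(e_m+r_mb(x_{i_m})\bigr).$$

Let $x\in X_K$ and let $m$ be the largest index with $\psi_m(x)>0$. Then
$g(x)=h(x)+u(x)b(x_{i_m})$, where $u=r_m\psi_m\in\cal R$ and $h\in\cal H$ is given by
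$$h(y)=\psi_m(y)e_m+\sum_{j<m}\psi_j(y)\bigl(e_j+r_jb(y_{i_j})\bigr).$$
Neither $h$ nor $u$ depends on the coordinate $i_m$. Since $u(x)>0$ and
$x\notin S(h,u,i_m)$, we get $g(x)\notin S$. Thus $g$ maps $X_K$ to $E\sm S$.

For $y\in F$, $(*)$ and convexity give $\|g(y)-f(y)\|<\dist(f(y),S)$. So the linear homotopy
between $f$ and $g|_F$ avoids $S$, and $f$ extends to a map $X_K\lo E\sm S$. As
$E\sm S\simeq K$, this proves (1).
\done

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

We need two more known results and a compression property.

\begin{theorem}\label{shape}
(Morita, see \cite[Chapter I, \S4]{ms})
Let $X$ be any subset of an ANR and let $Z$ be a CW-complex. Every map $X\lo Z$ is homotopic
to the restriction of a map defined on an open neighborhood of $X$. If two maps from a
neighborhood of $X$ to $Z$ are homotopic on $X$, then they are homotopic on a smaller open
neighborhood.
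\end{theorem}

\begin{theorem}\label{comp}
(see \cite{dy})
If $K$ is a finite complex, then every space of $\edim\le K$ has a metrizable
compactification of $\edim\le K$.
\end{theorem}

By a {\em $K$-tower} we mean an increasing transfinite sequence of CW-complexes $Y_\alpha$,
$\alpha\le\theta$, with unions at limit ordinals, in which $Y_{\alpha+1}$ is obtained from
$Y_\alpha$ by attaching cones along cellular maps from complexes $\Sigma^jK$, $j\ge0$. The
inclusion $L\subset P_KL$ comes from a $K$-tower.

\begin{proposition}\label{press}
Let $(Y_\alpha)_{\alpha\le\theta}$ be a $K$-tower, let $\edim X\le K$ and let $A$ be closed in $X$.
Then every map $g:(X,A)\lo(Y_\theta,Y_0)$ is homotopic rel $A$ to a map into $Y_0$.
\end{proposition}
\pf{Proof}
We use induction on $\theta$, for all $X$ and $A$ at once.

Let $\theta=\alpha+1$. Cut each cone attached to $Y_\alpha$ along its middle level. Let $X'$ be
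the preimage of the closed half containing the vertex, and let $X''\subset X'$ be the
preimage of the middle level, which is a copy of some $\Sigma^jK$. Since
$\edim X'\le\Sigma^jK$, the map $g|_{X''}$ extends to a map of $X'$ into the middle level. The
half cone is contractible, so this extension is homotopic to $g|_{X'}$ rel $X''$. The sets $X'$
for the different cones form a discrete family disjoint from $A$, so we can perform all
these homotopies simultaneously. The resulting map lands in a union of mapping cylinders
which deformation retracts to $Y_\alpha$. The induction hypothesis finishes this case.

Let $\theta$ be a limit ordinal. Each point of $X$ has a neighborhood which $g$ maps to a
finite subcomplex. Otherwise some convergent sequence would have its image in infinitely
many open cells. Hence the interiors of the sets $g^{-1}(Y_\beta)$, $\beta<\theta$, cover $X$.
We can therefore find ordinals $\beta_1\le\beta_2\le\cdots$ below $\theta$ and closed sets $F_i$
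covering $X$ with $F_i\subset{\rm int}\,F_{i+1}$ and $g(F_i)\subset Y_{\beta_i}$.

Put $F_0=\emptyset$ and $g_0=g$. We construct maps $g_i$ with
$$g_i(A\cup F_i)\subset Y_0,\qquad g_i(F_j)\subset Y_{\beta_j}\ \mbox{ for all }j\ge1.$$
Given $g_{i-1}$, the induction hypothesis provides a homotopy $H$ of $g_{i-1}|_{F_{i+1}}$ in
$Y_{\beta_{i+1}}$ which ends in $Y_0$ and is stationary on $(A\cup F_{i-1})\cap F_{i+1}$. Take
$u:X\lo I$ equal to $1$ on $F_i$ and to $0$ outside ${\rm int}\,F_{i+1}$. Set $g_i(x)=H(x,u(x))$ on
$F_{i+1}$ and $g_i=g_{i-1}$ elsewhere. Then $g_i$ has the required properties and is homotopic
to $g_{i-1}$ rel $A\cup F_{i-1}$. Near each point all but finitely many of these homotopies are
stationary, so their concatenation is the homotopy we want.
\done

\begin{proposition}\label{loc}
Let $\edim X\le K$. Then $\edim X\le L$ if and only if $\edim X\le P_KL$.
\end{proposition}
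\pf{Proof}
Let $A$ be closed in $X$. If $\edim X\le P_KL$, extend a map $A\lo L$ to a map $X\lo P_KL$ and
deform it into $L$ rel $A$ by Proposition \ref{press}. If $\edim X\le L$, deform a map
$A\lo P_KL$ into $L$ by the same proposition applied to $A$, extend the result over $X$, and
use homotopy extension.
\done

\pf{Proof of Theorem \ref{t1}}
Let $X_K$ be the space of Theorem \ref{space}.

{\bf (3)$\Rightarrow$(1)} by Proposition \ref{loc}, since a contractible complex is an
absolute extensor.

{\bf (1)$\Rightarrow$(2)} by Theorem \ref{space}(1).

{\bf (2)$\Rightarrow$(3)} Put $Z=P_KL$. By Proposition \ref{loc}, $\edim X_K\le Z$. Let
$P\subset Q$ be a sphere of dimension $j\ge0$ and let $\zeta:P\lo Z$ be a map. We have to show
that $\zeta$ is null-homotopic. Define $f:W_P\lo Z$ by $f(x)=\zeta(x_0)$.

The restriction of $f$ to the closed subset $A=X_K\cap W_P$ of $X_K$ extends over $X_K$. By
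Theorem \ref{shape} there are an open set $O\supset X_K$ in $W$ and a map $g:O\lo Z$ with
$g|_A\simeq f|_A$. By the same theorem, applied in $W_P$, the maps $g$ and $f$ are homotopic
on an open subset $O'$ of $W_P$ with $A\subset O'\subset O$.

By Theorem \ref{space}(2) both $O\subset W$ and $O'\subset W_P$ are $K$-equivalences, and $Z$ is
$K$-null. Since $W$ is contractible, $g$ is null-homotopic. Hence $f|_{O'}$ is
null-homotopic, hence so is $f$, and hence so is $\zeta$.
\done

\pf{Proof of Theorem \ref{t2}}

{\bf (1), the ``if'' part.} Suppose that $X$ is a compactum of $\edim\le K$ and that a map
$a:A\lo L$ on a closed subset does not extend over $X$. We construct a saturated $K$-null
complex $Z\supset L$ such that $a$ has no extension $X\lo Z$. The inclusion $L\subset Z$ is then
essential, because a null-homotopic map $A\lo Z$ extends.

Say that a map on $Y_0$ is finitely extendable for the pair $(Y,Y_0)$ if it extends over
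each $Y_0\cup F$ with $F$ finite. Define $Z_\xi$, $\xi\le\omega_1$, starting with $Z_0=L$ and taking
unions at limit ordinals. Given $Z_\xi$, form $Z'_\xi$ by attaching a copy of $Y$ along each
finitely extendable cellular map $Y_0\lo Z_\xi$, where $(Y,Y_0)$ runs over a set of
representatives of the countable CW-pairs. Then form $Z_{\xi+1}$ by attaching a cone along each
cellular map $\Sigma^jK\lo Z'_\xi$, $j\ge0$. Put $Z=Z_{\omega_1}$.

Countably many maps from countable complexes to $Z$ always land in a single $Z_\xi$ with
$\xi<\omega_1$. It follows that $Z$ is $K$-null. It also follows that a finitely extendable map
$Y_0\lo Z$ is already finitely extendable in some $Z_\xi$, and so extends over $Y$. Thus $Z$ is
saturated.

Suppose $a$ extends to a map from $X$ to some $Z_\eta$, and take the least such $\eta$. It is
not $0$, and by compactness it is not a limit ordinal, so $\eta=\xi+1$. By Proposition
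\ref{press}, $a$ extends to a map $X\lo Z'_\xi$. Its image lies in the union of $Z_\xi$ and
finite subcomplexes of finitely many attached copies of complexes $Y$. By finite
extendability this union retracts to $Z_\xi$. This contradicts the choice of $\eta$.

\smallskip
{\bf (1), the ``only if'' part.} Let $\lambda:L\lo Z$ be an essential map to a saturated
$K$-null complex. Saturation, applied to the cone over $L$, shows that $\lambda$ is essential
on a finite subcomplex. So there are a compact polyhedron $P\subset Q$ and a map
$\kappa:P\lo L$ with $\lambda\kappa$ essential. Define $f:W_P\lo L$ by $f(x)=\kappa(x_0)$.

Call a set $T\subset W$ {\em obstructed} if $\lambda f|_{T\cap W_P}$ does not extend over $T$. A set
containing an obstructed set is obstructed, and $W$ is obstructed because it is
contractible. We make two observations about an obstructed open set $O$.

(a) {\em If $F$ is closed in $W$ and misses $X_K$, then $O\sm F$ is obstructed.} By Theorem
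\ref{space}(2) the inclusions $O\sm F\subset O$ and $(O\cap W_P)\sm F\subset O\cap W_P$ are
$K$-equivalences. An extension of $\lambda f$ over $O\sm F$ would be homotopic to the restriction
of a map $g:O\lo Z$, and $g$ would be homotopic to $\lambda f$ on $O\cap W_P$. By homotopy
extension $O$ would not be obstructed.

(b) {\em $O$ contains an obstructed compactum.} The sets $O$ and $O\cap W_P$ are ANRs, the second
closed in the first. So there is a homotopy equivalence of pairs
$\phi:(Y,Y_0)\lo(O,O\cap W_P)$ with $(Y,Y_0)$ a countable CW-pair. The map $\lambda f\phi|_{Y_0}$ does
not extend over $Y$. By saturation it does not extend over $Y_0\cup F$ for some finite
subcomplex $F$. Then $\phi(F)$ is obstructed.

Write $W\sm X_K=\bigcup_{i\ge1}F_i$ with $F_i$ closed, fix a complete metric on $W$, and put
$O_0=W$. Using (a) and (b), choose inductively an obstructed compactum
$T_i\subset O_{i-1}\sm F_i$ and an open set $O_i\supset T_i$ whose closure lies in $O_{i-1}\sm F_i$ and in
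the $1/i$-neighborhood of $T_i$. Every sequence $y_i\in\overline{O_i}$ is totally bounded, so it
has a cluster point in $C=\bigcap\overline{O_i}$. Hence $C$ is compact and every neighborhood of
$C$ contains some $O_i$. Moreover $C\subset X_K$, so $\edim C\le K$.

If $\edim C\le L$, then $f$ extends over $W_P\cup C$, and so over a neighborhood of this closed
set. Then some $O_i$ is not obstructed, a contradiction. Thus $C$ shows that $K\le_cL$ fails.

\smallskip
{\bf (2)} If $K$ kills $L$, then $K\le_cL$ by Theorem \ref{t1}. Conversely, let $K\le_cL$. By
Theorem \ref{comp}, $X_K$ lies in a compactum of $\edim\le K$. This compactum is of
$\edim\le L$, and therefore so is $X_K$. By Theorem \ref{t1}, $K$ kills $L$.
\done

\section{Remarks}

\noindent{\bf Remark 1.}
Replacing $K$ by $K\vee S^n$ in Theorems \ref{t1} and \ref{t2} describes the two orders for
spaces of dimension at most $n$. In the proof of Theorem \ref{t2}(2) the finiteness of $K$ was
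used only through Theorem \ref{comp}. So the statement holds for every countable $K$ with that
compactification property; see \cite{kv} for this class of complexes.

\medskip
\noindent{\bf Remark 2.}
The two orders are different. Let $K=\bigvee_pK(\z_{(p)},1)$. Then $K\le_cS^1$ by Bockstein's
formula for $\dim_\z$. But $S^1$ is $K$-null, so $K\le S^1$ fails. This recovers the failure of
that formula for noncompact spaces \cite{drs}. By Theorem \ref{t2}(1), the example is
invisible to compacta because $S^1$ is not saturated.

\medskip
\noindent{\bf Remark 3.}
The bound $K*L$ of \cite{ll} comes from Dydak's theorem \cite{dy} that $\edim(A\cup B)\le K*L$
whenever $\edim A\le K$ and $\edim B\le L$. Theorem \ref{t1} tells exactly what can be concluded
about such unions. For countable $K$ and $L$, all of them are of $\edim\le M$ if and only if
$K*L$ kills $M$. Indeed, $X_{K*L}$ is itself such a union by the splitting theorem of
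Dranishnikov and Dydak \cite{dd2}.

\medskip
\noindent{\bf Remark 4.}
Proposition \ref{press}, and with it the implication (3)$\Rightarrow$(1) of Theorem \ref{t1},
holds for arbitrary $K$. Our proof of the converse needs $K$ to be countable, and we have no
description of the order for uncountable $K$.

\medskip
\noindent{\bf Remark 5.}
Theorems \ref{t1} and \ref{t2} turn the comparison of complexes into a question of homotopy
theory, which may itself be hard. The restriction to suspensions in Theorem \ref{t3} comes
from Theorem \ref{bous}. By Theorem \ref{t2}(2), the following is equivalent to asking whether
Theorem \ref{bous}(1) holds without that restriction.

\begin{problem}
Let $K$ and $L$ be finite simply connected complexes whose reduced homology groups are finite
$p$-groups, not all zero. Do $c(K)\le c(L)$ and $t(K)\le t(L)$ imply $K\le_cL$?
\end{problem}

\begin{thebibliography}{99}

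\bibitem{bo} A. K. Bousfield, Localization and periodicity in unstable homotopy theory,
J. Amer. Math. Soc. 7 (1994), 831--873.

\bibitem{crt} C. Casacuberta, J. L. Rodr\'{\i}guez and J.-Y. Tai, Localizations of abelian
Eilenberg--Mac Lane spaces of finite type, Algebr. Geom. Topol. 16 (2016), 2379--2420.

\bibitem{ch} W. Chach\'olski, On the functors $CW_A$ and $P_A$, Duke Math. J. 84 (1996), 599--631.

\bibitem{dr1} A. N. Dranishnikov, On a problem of P. S. Aleksandrov, Mat. Sb. 135 (1988), 551--557.

\bibitem{dr2} A. N. Dranishnikov, Extension of mappings into CW-complexes,
Mat. Sb. 182 (1991), 1300--1310.

\bibitem{dr3} A. N. Dranishnikov, The Eilenberg--Borsuk theorem for mappings into an arbitrary
complex, Mat. Sb. 185 (1994), no. 4, 81--90.

\bibitem{dr4} A. N. Dranishnikov, Cohomological dimension theory of compact metric spaces,
arXiv:math/0501523.

\bibitem{dd1} A. N. Dranishnikov and J. Dydak, Extension dimension and extension types,
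Proc. Steklov Inst. Math. 212 (1996), 55--88.

\bibitem{dd2} A. N. Dranishnikov and J. Dydak, Extension theory of separable metrizable spaces
with applications to dimension theory, Trans. Amer. Math. Soc. 353 (2001), 133--156.

\bibitem{drs} A. N. Dranishnikov, D. Repov\v s and E. V. \v S\v cepin, Dimension of products with
continua, Topology Proc. 18 (1993), 57--73.

\bibitem{df} E. Dror Farjoun, Cellular spaces, null spaces and homotopy localization,
Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{dy} J. Dydak, Cohomological dimension and metrizable spaces. II,
Trans. Amer. Math. Soc. 348 (1996), 1647--1661.

\bibitem{dw} J. Dydak and J. J. Walsh, Infinite-dimensional compacta having cohomological
dimension two: an application of the Sullivan conjecture, Topology 32 (1993), 93--104.

\bibitem{jw} D. C. Johnson and W. S. Wilson, The Brown--Peterson homology of elementary
$p$-groups, Amer. J. Math. 107 (1985), 427--453.

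\bibitem{kv} A. Karasev and V. Valov, Extension dimension and quasi-finite CW-complexes,
arXiv:math/0405199.

\bibitem{le} M. Levin, Constructing compacta of different extensional dimensions,
Canad. Math. Bull. 44 (2001), 80--86.

\bibitem{ll} M. Levin and W. Lewis, Some mapping theorems for extensional dimension,
Israel J. Math. 133 (2003), 61--76; arXiv:math/0103199.

\bibitem{ms} S. Marde\v si\'c and J. Segal, Shape theory, North-Holland, 1982.

\bibitem{mi} S. A. Mitchell, Finite complexes with $A(n)$-free cohomology,
Topology 24 (1985), 227--246.

\bibitem{ol} W. Olszewski, Universal separable metrizable spaces of given cohomological
dimension, Topology Appl. 61 (1995), 293--299.

\bibitem{rw} D. C. Ravenel and W. S. Wilson, The Morava K-theories of Eilenberg--MacLane spaces
and the Conner--Floyd conjecture, Amer. J. Math. 102 (1980), 691--748.

\bibitem{to} H. Toru\'nczyk, Absolute retracts as factors of normed linear spaces,
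Fund. Math. 86 (1974), 53--67.

\end{thebibliography}

\end{document}
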